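\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\GEN}[1]{\left\langle #1 \right\rangle}

\title[Truncated modular group algebras of groups of odd order]{On the Modular Isomorphism Problem for truncated group algebras of groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every odd prime $p$ and every $N$ there are non-isomorphic metabelian $p$-groups, with Jennings series of length at most $p^3$, whose modular group algebras are isomorphic modulo the $N$-th power of the augmentation ideal. This answers negatively a question of Bleher, Kimmerle, Roggenkamp and Wursthorn for odd primes, as well as a later question of Margolis and Moede. The algebras are even isomorphic modulo ideals of arbitrarily small relative dimension, although we prove that they are not isomorphic.
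\end{abstract}

\section{Introduction and main results}

Let $p$ be a prime and let $G$ and $H$ be finite $p$-groups. The modular isomorphism problem, which appears in Brauer's list \cite{Bra63}, asks if $G$ and $H$ must be isomorphic when their group algebras over the field $\F_p$ are. Garc\'ia-Lucas, Margolis and del R\'io showed that the answer is negative for $p=2$ \cite{GLMdR22}. For odd primes no counterexample is known, and we refer to \cite{Mar22} for the history of the problem.

In practice one rarely compares two group algebras as a whole. If $I(G)$ denotes the augmentation ideal of $\F_pG$, one compares the \emph{truncations} $\F_pG/I(G)^N$ and $\F_pH/I(H)^N$ for increasing values of $N$. This is how the algorithms of Wursthorn \cite{Wur93} and Eick \cite{Eic08} proceed, and in the examples a difference shows up long before the algebras are exhausted. The group-theoretical counterpart of the powers of $I(G)$ is the Jennings series $D_n(G)=G\cap(1+I(G)^n)$. It is natural to expect that this series controls how large $N$ has to be.

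We recall what is known in this direction. The modular isomorphism problem has a positive answer when the Jennings series is very short: for $D_3(G)=1$ by Passi and Sehgal \cite{PS72}, for $D_4(G)=1$ and $p$ odd by Hertweck \cite{Her07}, and for groups of exponent $p$ and class less than $p$ by recent work of Tuzzolo \cite{Tuz26}. Bleher, Kimmerle, Roggenkamp and Wursthorn \cite{BKRW99} asked whether non-isomorphic groups are always separated by a truncation whose depth is given by an explicit linear bound coming from the Jennings series. Their question has two parts, see \cite[Question 1.4]{MM22}. Margolis and Moede refuted the first part, but found that the bound is not even reached by the groups of order $3^6$, $3^7$ and $5^6$. For odd $p$ they then proposed the smaller bound $\max\{s,\,2s-\frac{p-1}{2}\}$ \cite[Question 5.2]{MM22}. Here $s$ is the \emph{Jennings bound} of the pair, the largest integer for which $G/D_s(G)\cong H/D_s(H)$.

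Each of these questions proposes a depth that depends only on the prime, the length of the Jennings series and the Jennings bound. For $p=2$ the groups in \cite{GLMdR22} rule out any such depth. We show that none exists for odd primes either.

\begin{theorem}\label{th:Truncations}
Let $p$ be an odd prime and $N$ a positive integer. There are non-isomorphic metabelian $p$-groups $G$ and $H$ of the same order, with Jennings bound $2p$ and $D_{p^3+1}(G)=D_{p^3+1}(H)=1$, such that
\[\F_pG/I(G)^N\cong \F_pH/I(H)^N.\]
\end{theorem}

By extension of scalars the same holds over every field of characteristic $p$. In fact only a vanishing proportion of the algebras has to be discarded.

\begin{theorem}\label{th:SmallIdeals}
The groups in Theorem~\ref{th:Truncations} can be chosen so that $\F_pG/J_G\cong\F_pH/J_H$ for some ideals $J_G\subseteq I(G)^N$ and $J_H\subseteq I(H)^N$ of dimension at most $|G|/N$.
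\end{theorem}

These groups do not settle the modular isomorphism problem for odd primes, as the next result shows. It also shows that the depth needed to separate two non-isomorphic \emph{group algebras} cannot be bounded in terms of the Jennings series.

\begin{theorem}\label{th:NotIsomorphic}
The groups constructed for Theorems~\ref{th:Truncations} and \ref{th:SmallIdeals} satisfy $\F_pG\not\cong\F_pH$.
\end{theorem}

The proofs take place mostly in the group algebra of a Heisenberg group $K$ over $\Z/p^2\Z$ of large rank. Its center contains an element $z$ of order $p$, which is not a product of triple commutators in $K$, as $K$ has class $2$. We show that $z$ is a product of triple commutators of \emph{units}, up to an error which lies deeper in the augmentation ideal the larger the rank is (Lemma~\ref{lem:Approximation}). This lets us change one defining relation of a larger group by the factor $z$ without changing its truncated group algebra. On the other hand the error can never be removed (Lemma~\ref{lem:Exact}), and this gives Theorem~\ref{th:NotIsomorphic}.

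Changing a group by means of units that solve an equation having no solution in the group is an idea familiar from Hertweck's work on integral group rings \cite{Her01}. The proof of Lemma~\ref{lem:Exact} uses two standard tools, a variant of Whitcomb's map from the small group ring \cite{Whi68} and the $p$-adic logarithm as in \cite{Oli88}.

\begin{remark}
The phenomenon is not special to fields. Proposition~\ref{prop:Rings} gives the analogue of Theorem~\ref{th:Truncations} for group rings over $\Z/p^r\Z$, for every $r$.
\end{remark}

\section{Notation and description of the groups}

\subsection{Notation and general results}
From now on $p$ is an odd prime and $F=\F_p$. We write $[g,h]=g^{-1}h^{-1}gh$ and $[g,h,k]=[[g,h],k]$. For a group $P$ we denote by $\gamma_i(P)$ the terms of its lower central series, by $P^{m}$ the subgroup generated by the $m$-th powers, and by $\GEN{g}^P$ the normal closure of $g\in P$. For a commutative ring $S$ we denote by $V(SP)$ the group of units of augmentation $1$ in $SP$. The ring of $p$-adic integers is $\Z_p$.

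Let $P$ be a finite $p$-group. The ideal $I(P)$ is the Jacobson radical of $FP$, so its powers are respected by isomorphisms. By the theorem of Jennings \cite{Jen41}, in the form given in \cite[Theorem 11.1.20]{Pas77},
\begin{equation}\label{eq:Jennings}
D_n(P)=\prod_{ip^j\geq n}\gamma_i(P)^{p^j},
\end{equation}
and $g\mapsto g-1$ embeds $D_n(P)/D_{n+1}(P)$ in $I(P)^n/I(P)^{n+1}$. For $n=1$ this embedding is bijective.

In Section~\ref{sec:NotIso} we also need the following result, but only for cyclic groups.

\begin{theorem}[\cite{Wei88}]\label{th:Weiss}
If $P$ is a finite $p$-group, then every finite $p$-subgroup of $V(\Z_pP)$ is conjugate in $V(\Z_pP)$ to a subgroup of $P$.
\end{theorem}

\subsection{The groups}
Fix an integer $d\geq1$. Let
\[A=\GEN{x_1,\dots,x_{2d},y}\cong C_{p^2}^{2d+1}\quad\text{and}\quad Q=\GEN{q_1,\dots,q_{2d}}\cong C_{p^2}^{2d}.\]
We let $q_j$ act on $A$ by sending $x_j$ to $x_jy$ and fixing the other generators. The group $K=A\rtimes Q$ has class $2$, its center and derived subgroup both equal $\GEN y$, and its exponent is $p^2$ because $p$ is odd. Set $z=y^p$.

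Let $\Delta$ be the augmentation ideal of $(\Z/p^2\Z)Q$ and set
\[\ell=p^2-p+2\quad\text{and}\quad \Lambda=(\Z/p^2\Z)Q/\Delta^\ell.\]
Let $T$ be the free $\Lambda$-module with basis $t_1,\dots,t_d$. We write $T$ multiplicatively and the action of $\Lambda$ exponentially, so that $[t,q]=t^{q-1}$. Finally we define
\[E=(A\times T)\rtimes Q,\qquad w=\prod_{i=1}^d[t_i,q_{2i-1},q_{2i}]\in T\]
and
\begin{equation}\label{eq:Groups}
G=E/\GEN{w}^E,\qquad H=E/\GEN{wz^{-1}}^E.
\end{equation}
Note that $K\cong E/T$ is a quotient of $G$. Elements of $E$ and their images in these groups are denoted by the same letters.

\begin{lemma}\label{lem:Groups}
The groups $G$ and $H$ are metabelian and satisfy the following.
\begin{enumerate}
\item $|G|=|H|$, and $A$ embeds in both groups.
\item $D_{p^3+1}(G)=D_{p^3+1}(H)=1$.
\item $G$ and $H$ are not isomorphic and their Jennings bound is $2p$.
\end{enumerate}
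\end{lemma}

\begin{proof}
The group $E$ is metabelian, and hence so are its quotients.

(1) We have $w\neq1$, since $\ell\geq3$ and $(q_1-1)(q_2-1)\notin I(Q)^3$. Let $\varepsilon$ be the augmentation of $(\Z/p^2\Z)Q$. Then $\GEN w^E$ consists of the elements $w^\lambda$, and $\GEN{wz^{-1}}^E$ of the elements $w^\lambda z^{-\varepsilon(\lambda)}$, with $\lambda\in(\Z/p^2\Z)Q$. If $w^\lambda=1$, then $\lambda$ is not a unit of this local ring. So $p$ divides $\varepsilon(\lambda)$ and $z^{\varepsilon(\lambda)}=1$. Thus the projection $A\times T\to T$ maps $\GEN{wz^{-1}}^E$ bijectively onto $\GEN w^E$. The two normal subgroups therefore have the same order and meet $A$ trivially.

(2) The group $E$ has class at most $\ell\leq p^2$, its exponent divides $p^4$, and $\gamma_2(E)\leq A\times T$ has exponent $p^2$. Hence $\gamma_i(E)^{p^j}\neq1$ forces $ip^j\leq p^3$, and the claim follows from \eqref{eq:Jennings}.

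(3) As $y\in\gamma_2(E)$, we have $z\in D_{2p}(E)$, so $G/D_{2p}(G)\cong H/D_{2p}(H)$. Set $L=\gamma_3(E)D_{2p+1}(E)$. Then $w\in L$. By \eqref{eq:Jennings} the image of $L$ in $K$ is trivial, so $z\notin L$. Consequently the largest quotient of class at most $2$ of $G/D_{2p+1}(G)$ is $E/L$, while that of $H/D_{2p+1}(H)$ is the smaller group $E/L\GEN z$. So $G/D_{2p+1}(G)\not\cong H/D_{2p+1}(H)$.
\end{proof}

\section{Proof of Theorems~\ref{th:Truncations} and \ref{th:SmallIdeals}: the approximate isomorphism}

Set $R=FA$, $X_j=x_j-1$ and $Y=y-1$. Then $R$ is the polynomial ring in the $X_j$ and $Y$, modulo the $p^2$-th powers of the variables. We have $z=1+Y^p$. The generator $q_j$ fixes all variables except $X_j$, and
\begin{equation}\label{eq:Action}
X_j^{q_j}=X_j+x_jY.
\end{equation}
In particular $a^q-a\in YR$ for all $a\in R$ and $q\in Q$. Hence
\begin{equation}\label{eq:Filtration}
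[1+Y^kR,\,Q]\subseteq 1+Y^{k+1}R\qquad\text{for all }k\geq1.
\end{equation}

As $p\geq3$, the set $U=1+Y^{p-2}R$ is a $Q$-invariant subgroup of $V(FA)$. Its exponent divides $p^2$, and it is annihilated by $\Delta^\ell$ because of \eqref{eq:Filtration} and $Y^{p-2+\ell}=0$. So $U$ is a $\Lambda$-module.

Consider the following ideals of $R$:
\[\mathfrak m=(X_1,\dots,X_{2d}),\qquad \mathfrak p=\prod_{i=1}^d(X_{2i-1},X_{2i}),\qquad \mathfrak q=Y^p\prod_{i=1}^d(X_{2i-1},X_{2i},Y).\]
The ideal $\mathfrak q$ contains $Y^p\mathfrak p$, and it is $Q$-invariant by \eqref{eq:Action}.

\begin{lemma}\label{lem:Approximation}
There are $u_1,\dots,u_d\in U$ such that
\[\prod_{i=1}^d[u_i,q_{2i-1},q_{2i}]\in z\,(1+Y^p\mathfrak p).\]
\end{lemma}

\begin{proof}
The map $\delta(u_1,\dots,u_d)=\prod_i[u_i,q_{2i-1},q_{2i}]$ is a homomorphism from the direct product of $d$ copies of $U$ to $1+Y^pR$. Let $S$ be the subgroup generated by its image and $1+Y^p\mathfrak p$. We will show that $S=1+Y^pR$, which suffices since $z=1+Y^p$.

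For $p\leq k<p^2$ and $j\geq0$ set $J_{k,j}=Y^k\mathfrak m^j+Y^{k+1}R$. Then $J_{k,0}=Y^kR$, and $J_{k,j}=Y^{k+1}R$ for large $j$. So these ideals, ordered lexicographically, form a descending chain from $Y^pR$ to $0$. As $J_{k,j}^2\subseteq J_{k,j+1}$, the group $(1+J_{k,j})/(1+J_{k,j+1})$ is isomorphic to the additive group $J_{k,j}/J_{k,j+1}$. It is therefore generated by the elements $1+Y^km$, where $m$ runs through the monomials of degree $j$ in $X_1,\dots,X_{2d}$. By descending induction along the chain, it is enough to find for each such $m$ an element of $S$ congruent to $1+Y^km$ modulo $J_{k,j+1}$.

If $m\in\mathfrak p$, then $1+Y^km$ itself lies in $S$. Otherwise there is an index $i$ such that $m$ involves neither $X_{2i-1}$ nor $X_{2i}$. Write $x,X,q$ for $x_{2i-1},X_{2i-1},q_{2i-1}$ and $x',X',q'$ for $x_{2i},X_{2i},q_{2i}$. Then $q$ and $q'$ fix $m$. Consider
\[u=1+Y^{k-2}mXX'\in U.\]
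By \eqref{eq:Action} we have $u^q-u=Y^{k-1}mxX'$. Since $u^{-1}\in1+YR$, it follows that
\[v=[u,q]=1+u^{-1}(u^q-u)=1+Y^{k-1}mxX'+Y^ka\]
for some $a\in R$. Applying \eqref{eq:Action} once more gives
\[v^{q'}-v=Y^kmxx'+Y^k(a^{q'}-a)\equiv Y^kmxx'\pmod{Y^{k+1}R}.\]
As $v^{-1}\in1+YR$ and $xx'\in1+\mathfrak m$, we obtain
\[[u,q,q']=1+v^{-1}(v^{q'}-v)\equiv1+Y^km\pmod{J_{k,j+1}}.\]
The left-hand side lies in the image of $\delta$, so this finishes the proof.
\end{proof}

Since $A$ is normal in $E$ and $\mathfrak q$ is invariant under conjugation by $E$, the set $\mathfrak qFE$ is a two-sided ideal of $FE$. Denote its images in $FG$ and $FH$ by $J_G$ and $J_H$.

\begin{proposition}\label{prop:Isomorphism}
The algebras $FG/J_G$ and $FH/J_H$ are isomorphic.
\end{proposition}

\begin{proof}
Choose $u_1,\dots,u_d$ as in Lemma~\ref{lem:Approximation}. As $T$ is a free $\Lambda$-module, there is a homomorphism of $\Lambda$-modules $\theta\colon T\to U$ with $\theta(t_i)=u_i$. It satisfies $\theta(w)\equiv z \pmod{\mathfrak q}$.

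The map $at\mapsto at\,\theta(t)^{-1}$, for $a\in A$ and $t\in T$, is a $Q$-equivariant homomorphism from $A\times T$ to the units of the commutative algebra $F[A\times T]$. So it extends to an algebra endomorphism $\Phi$ of $FE$ which fixes $A$ and $Q$ elementwise.

We have $\theta(t)-1\in YR\subseteq I(E)^2$ for all $t\in T$, because $y$ is a commutator. Hence $\Phi$ induces the identity on $I(E)/I(E)^2$. As $I(E)$ is nilpotent, $\Phi$ is surjective, and so it is an automorphism.

Since $\Phi$ fixes $R$ elementwise, it maps $\mathfrak qFE$ onto itself. Moreover
\[\Phi(w)=w\,\theta(w)^{-1}\equiv wz^{-1}\pmod{\mathfrak qFE}.\]
Thus $\Phi$ maps the ideal generated by $\mathfrak q$ and $w-1$ onto the ideal generated by $\mathfrak q$ and $wz^{-1}-1$. By \eqref{eq:Groups} the quotients of $FE$ by these ideals are $FG/J_G$ and $FH/J_H$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:Truncations} and \ref{th:SmallIdeals}]
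From $Y\in I(E)^2$ and $X_j\in I(E)$ we get $\mathfrak q\subseteq I(E)^{2p+d}$. Hence $J_G\subseteq I(G)^{2p+d}$ and $J_H\subseteq I(H)^{2p+d}$. The isomorphism of Proposition~\ref{prop:Isomorphism} respects the powers of the radical, so
\[FG/I(G)^{N}\cong FH/I(H)^{N}\qquad\text{whenever }N\leq 2p+d.\]
Together with Lemma~\ref{lem:Groups} this proves Theorem~\ref{th:Truncations}.

The algebras $FG$ and $FH$ are free over $R$ by Lemma~\ref{lem:Groups}(1). So $J_G$ and $J_H$ both have dimension $|G|\dim\mathfrak q/|A|$. Say that a monomial of $R$ \emph{misses} the index $i$ if it involves neither $X_{2i-1}$ nor $X_{2i}$. The ideal $\mathfrak q$ is spanned by monomials. A monomial in $\mathfrak q$ which misses $e$ indices is divisible by $Y^{p+e}$, so a non-zero one misses fewer than $p^2$ indices.

Fix $p^2$ pairwise disjoint subsets of $\{1,\dots,d\}$, each of size $\lfloor d/p^2\rfloor$. For every non-zero monomial in $\mathfrak q$, one of these subsets contains no missed index. Among all $|A|$ monomials of $R$, each index is missed with probability $p^{-4}$, independently of the others. Hence
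\[\frac{\dim\mathfrak q}{|A|}\leq p^2(1-p^{-4})^{\lfloor d/p^2\rfloor}.\]
This is at most $1/N$ for large $d$, which proves Theorem~\ref{th:SmallIdeals}.
\end{proof}

\section{Proof of Theorem~\ref{th:NotIsomorphic}: the full group algebras}\label{sec:NotIso}

By Lemma~\ref{lem:Approximation} the element $z$ lies in $\gamma_3(V(FK))(1+I(K)^{2p+d})$. We first show that it does not lie in $\gamma_3(V(FK))$.

\begin{lemma}\label{lem:Exact}
We have $\gamma_3(V(FK))\cap F\GEN y=\{1\}$.
\end{lemma}

\begin{proof}
Set $B=\Z_pK$ and $W=V(B)$. We again write $Y=y-1$, now as a central element of $B$. The ring $B/YB=\Z_p[K/\GEN y]$ is commutative and torsion-free, so $\gamma_2(W)\subseteq1+YB$ and $YB\cap pB=pYB$.

For $a\in B$ let $\tau(a)$ be the sum of the coefficients of $a$ at the elements of $\GEN y$. The map $\tau$ factors through $B/YB$, and so it is invariant under conjugation by units. The annihilator of $Y$ is generated by the sum of the elements of $\GEN y$, so $\tau$ maps it into $p^2\Z_p$. Therefore
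\[\kappa\colon 1+YB\to\Z/p^2\Z,\qquad \kappa(1+Ya)=\tau(a)\bmod p^2,\]
is well defined. It is a homomorphism, since $(1+Ya)(1+Yb)=1+Y(a+b+Yab)$, and it is invariant under conjugation by $W$. Hence $\kappa$ vanishes on $\gamma_3(W)$. Moreover $\kappa(y^j)=j$.

Let $\zeta\in\gamma_3(V(FK))\cap F\GEN y$. Reduction modulo $p$ maps $W$ onto $V(FK)$, so $\zeta$ has a preimage $v\in\gamma_3(W)$. It also has a preimage $\xi\in V(\Z_p\GEN y)$. Both lie in $1+YB$, so $\xi^{-1}v\in1+pYB$. As $p$ is odd, we can write
\[v=\xi\exp(pYa)\qquad\text{with } a\in B.\]
Let $a_0\in\Z_p\GEN y$ be the part of $a$ supported on $\GEN y$, and set
\[\eta=\xi\exp(pYa_0)\in V(\Z_p\GEN y).\]
This is another preimage of $\zeta$, and we will show that $\eta=1$.

We have $\exp(pYa)\equiv1+pYa$ modulo $Y^2B$, and likewise for $a_0$. As $\tau(a)=\tau(a_0)$, it follows that
\begin{equation}\label{eq:Kappa}
\kappa(\eta)=\kappa(v)=0.
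\end{equation}

Some power of the augmentation ideal of $B$ lies in $pB$, so the logarithm series converges on $W$ with values in $\Q_pK$. Since $\xi$ is central, $\log v=\log\xi+pYa$. Let $\rho$ be an irreducible representation of $K$ over $\overline{\Q}_p$, with character $\chi$. Then
\[\chi(\log v)=\log\det\rho(v)=0,\]
because $v$ is a product of commutators. The coefficient of $\log v$ at a central element $g$ of $K$ equals $|K|^{-1}\sum_\chi\chi(g^{-1})\chi(\log v)$, and so it vanishes. The part of $\log v$ supported on $\GEN y$ is $\log\xi+pYa_0=\log\eta$, whence $\log\eta=0$.

Thus every character of $\GEN y$ maps $\eta$ to a root of unity of $p$-power order, and $\eta$ has finite $p$-power order. By Theorem~\ref{th:Weiss} we have $\eta=y^j$ for some $j$. Now \eqref{eq:Kappa} gives $\eta=1$.
\end{proof}

To apply this we need to know where an isomorphism can send $y$.

\begin{lemma}\label{lem:Line}
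If $\psi\colon FH\to FG$ is an isomorphism of algebras, then $\psi(Y)\equiv\mu Y \pmod{I(G)^3}$ for some non-zero $\mu\in F$.
\end{lemma}

\begin{proof}
Write $I=I(E)$ and $\bar g=g-1$ for $g\in E$. As $w,z\in D_3(E)$, both $FG/I(G)^3$ and $FH/I(H)^3$ equal $FE/I^3$. So it suffices to show that every automorphism of $FE/I^3$ preserves the line spanned by $Y$.

The elements $\bar x_j$, $\bar q_j$ and $\bar t_i$ form a basis of $I/I^2$. The Lie commutator of $FE$ induces an alternating map
\[\beta\colon I/I^2\times I/I^2\to I^2/I^3,\qquad \beta(\bar g,\bar h)=\overline{[g,h]}.\]
Up to sign, its only non-zero values on pairs of basis elements are $\beta(\bar x_j,\bar q_j)=Y$ and the $\beta(\bar t_i,\bar q_j)$.

The elements $Y$ and $\beta(\bar t_i,\bar q_j)$, for $1\leq i\leq d$ and $1\leq j\leq 2d$, are linearly independent. Indeed, factoring out $A^p$, $Q^p$, $T^p$ and $[T,Q,Q]$ from $E$ gives a group of class $2$ and exponent $p$ whose derived subgroup has as a basis $y$ and the $[t_i,q_j]$. By \eqref{eq:Jennings} these elements are therefore independent in $D_2(E)/D_3(E)$, which embeds in $I^2/I^3$.

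Let $0\neq a\in I/I^2$. We distinguish three cases.
\begin{itemize}
\item If $a$ involves some $\bar t_i$, then $\beta(a,\bar q_1)$ and $\beta(a,\bar q_2)$ are linearly independent.
\item If $a$ involves no $\bar t_i$ but some $\bar q_j$, then $\beta(a,\bar t_1)$ and $\beta(a,\bar x_j)$ are linearly independent.
\item Otherwise $a$ is a combination of the $\bar x_j$, and $\beta(a,I/I^2)$ is spanned by $Y$.
\end{itemize}
So $Y$ spans the only one-dimensional space of the form $\beta(a,I/I^2)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:NotIsomorphic}]
Suppose that $\psi\colon FH\to FG$ is an isomorphism. Let $\pi\colon FG\to FK$ be the natural projection and set $c=\pi\psi(y)\in V(FK)$. In $H$ the element $y$ is central and satisfies $y^p=w\in\gamma_3(H)$. As $\pi\psi$ is surjective, $c$ is central in $FK$. Moreover $c^p\in\gamma_3(V(FK))$.

Write $c=c_0+c_1$, where $c_0\in F\GEN y$ and $c_1$ is a linear combination of sums of non-central conjugacy classes of $K$. Each such class is a coset of $\GEN y$ or of $\GEN z$, so its sum is a multiple of $(z-1)^{p-1}=Y^{p(p-1)}$. Thus $c_1\in Y^{p(p-1)}FK$ and $c_1^2=0$. It follows that $c^p=c_0^p\in F\GEN y$, and Lemma~\ref{lem:Exact} yields $c_0^p=1$.

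In $F\GEN y\cong F[Y]/(Y^{p^2})$ this means that $c_0-1$ is divisible by $Y^p$. Hence $c-1\in Y^pFK\subseteq I(K)^3$. On the other hand $c-1\equiv\mu Y\pmod{I(K)^3}$ with $\mu\neq0$, by Lemma~\ref{lem:Line}. This is a contradiction, since $y\notin D_3(K)=K^p$.
\end{proof}

\section{The coefficient rings $\Z/p^r\Z$}

Only the numerical parameters of the construction change when $F$ is replaced by $\Z/p^r\Z$. In this section $I(G)$ denotes the augmentation ideal over that ring.

\begin{proposition}\label{prop:Rings}
Let $p$ be an odd prime, let $r$ and $N$ be positive integers and set $S=\Z/p^r\Z$. There are non-isomorphic metabelian $p$-groups $G$ and $H$ of the same order, of class at most $rp^{r+1}$ and exponent at most $p^{3r+1}$, such that $SG/I(G)^N\cong SH/I(H)^N$.
\end{proposition}

\begin{proof}
Take $d=N$. Let the generators of $A$ and $Q$ have order $p^{r+1}$, with the same action as before. Set
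\[z=y^{p^r},\qquad \ell=rp^{r+1},\qquad \Lambda=(\Z/p^{2r}\Z)Q/\Delta^\ell,\]
where $\Delta$ is again the augmentation ideal, and define $T$, $E$, $w$, $G$ and $H$ as before. The bounds on the class and the exponent already hold for $E$. The element $z$ has order $p$, so the proof of Lemma~\ref{lem:Groups}(1) gives $|G|=|H|$. As $w\in\gamma_3(E)$ and $z\notin\gamma_3(E)$, we have $|G:\gamma_3(G)|=p\,|H:\gamma_3(H)|$, and so $G\not\cong H$.

Let $R=SA$ and $U=1+YR$. From $Y^{p^{r+1}}\in pR$ we get $Y^\ell=0$. Every $u\in U$ satisfies $u^{p^{r+1}}\in1+pR$, and hence $u^{p^{2r}}=1$. So $U$ is a $\Lambda$-module by \eqref{eq:Filtration}. Since $p^r$ divides $\binom{p^r}{1}$ and $\binom{p^r}{2}$, we have $z\in1+Y^3R$.

The proof of Lemma~\ref{lem:Approximation} now applies with $3\leq k<\ell$ in place of $p\leq k<p^2$. Besides \eqref{eq:Action}, it only uses that $Y$ and $\mathfrak m$ are nilpotent and that the elements $Y^km$ generate $J_{k,j}/J_{k,j+1}$ additively. It yields a homomorphism of $\Lambda$-modules $\theta\colon T\to U$ with $\theta(w)\equiv z \pmod{Y^3\mathfrak p}$, and $Y^3\mathfrak p\subseteq I(E)^N$.

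The augmentation ideal of $SE$ is nilpotent. So, as in Proposition~\ref{prop:Isomorphism}, $\theta$ gives an automorphism $\Phi$ of $SE$ which preserves $I(E)$ and satisfies $\Phi(w)\equiv wz^{-1}\pmod{I(E)^N}$. It induces the required isomorphism.
\end{proof}

\end{document}
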